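# Curvature of arbitrary countably generated Hilbert modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesland, Rennie and van Suijlekom proved that $(1\otimes_\nabla T)^2-1\otimes_\nabla T^2$ is the represented curvature of a connection $\nabla$. Their theorem requires a prescribed differentiable structure on the module and a vertical operator $S$ that vertically anticommutes with a self-adjoint $1\otimes_\nabla T$. We show that every countably generated Hilbert module has a smooth structure, unique up to a unitary, and that the curvature identity holds on it without $S$ or self-adjointness. In the sense of forms, even the $C^2$-condition on $T$ is unnecessary. We determine the junk ambiguity exactly. Finally, we answer negatively their question of whether vertical anticommutation can always be arranged, and we prove the sharp substitute: a bound on the anticommutator by $\varphi(|S|)$ can always be arranged if and only if $\int^\infty ds/\varphi(s)<\infty$.

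## 1. Setting and previous results

### 1.1 Notation

We follow [MRS], with the numbering of its arXiv version. Let $(\mathcal B,Y,T)$ be an unbounded Kasparov module. Thus $T$ is odd, self-adjoint and regular on a graded Hilbert $C$-module $Y$. The $*$-algebra $\mathcal B\ni 1_Y$ consists of even operators that preserve $\operatorname{Dom}T$ and have bounded commutators $db=[T,b]$. We never use compactness of the resolvent of $T$.

Let $B$ be the norm closure of $\mathcal B$. Let $\mathrm{Lip}$ be the algebra of all $b\in B$ that preserve $\operatorname{Dom}T$ and have $db\in\mathbb B(Y)$, with matrix norms given by $b\mapsto\left(\begin{smallmatrix}b&0\\ db&b\end{smallmatrix}\right)$. Let $\mathcal B_1$ be the closure of $\mathcal B$ in $\mathrm{Lip}$.

The *$C^2$-condition* [MRS, Definition 1.2] asks that $q(b)=[T^2,b](T+i)^{-1}$ be bounded for $b\in\mathcal B$. In that case $\mathcal B_2\subset\mathcal B_1$ is the completion of $\mathcal B$ in a norm equivalent to $\|b\|+\|db\|+\|q(b)\|+\|q(b^*)\|$. Unless stated otherwise, $\mathcal A=\mathcal B_k$, where either $k=1$, or $k=2$ and the $C^2$-condition holds.

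**Forms.** Let $\Omega$ be the kernel of multiplication $\mathcal B_1\otimes^h\mathcal A\to\mathcal B_1$, and put $\delta b=1\otimes b-b\otimes1$. For $\omega=\sum a_i\otimes b_i=\sum a_i\delta b_i\in\Omega$ set
$$\pi\omega=\sum a_i\,db_i,\qquad \pi\delta\omega=\sum da_i\,db_i,\qquad \pi_{T^2}\omega=\sum a_i[T^2,b_i]\quad(k=2).$$
These maps are continuous for the Haagerup norm, the last with values in $\mathbb B(\operatorname{Dom}T,Y)$. For $k=2$, the operator $\pi\omega$ preserves $\operatorname{Dom}T$ [MRS, Lemma 1.6]. The Leibniz rule gives
$$\pi\delta(a\omega b)=da\,(\pi\omega)b+a(\pi\delta\omega)b-a(\pi\omega)\,db.\tag{1}$$
The *junk* is the bimodule $J=\pi\delta(\ker\pi)$; [MRS] uses its closure. The closed spans of the operators $a\,db$ and $a\,db\,dc$, with $a,b,c\in\mathcal B$, are denoted $\Omega^1_T$ and $\Omega^2_T$.

**Connections.** Let $X$ be a Hilbert $B$-module and $E=X\otimes_BY$. We regard $x\in X$ as the operator $y\mapsto x\otimes y$ from $Y$ to $E$, so that $w^*x=\langle w,x\rangle$. Operators on $X$ act on $E$ in the first factor. Products of sets denote algebraic linear spans.

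Let $\mathcal X\subset X$ be a dense $\mathcal A$-submodule with $\mathcal X^*\mathcal X\subset\mathcal B_1$. A *represented connection* is a linear map $\nabla_T:\mathcal X\to\overline{X\Omega^1_T}$ with $\nabla_T(xb)=(\nabla_Tx)b+x\,db$. It is *Hermitian* if, for $w,x\in\mathcal X$,
$$d(w^*x)=w^*\nabla_Tx-(\nabla_Tw)^*x.\tag{2}$$
It then defines a symmetric operator $t=1\otimes_\nabla T$ on $\mathcal D=\mathcal X\operatorname{Dom}T$ by
$$t(xy)=xTy+(\nabla_Tx)y.$$
A *universal connection* satisfies $\nabla(xb)=(\nabla x)b+x\otimes\delta b$. If $\nabla x=\sum z_i\otimes\omega_i$, one puts
$$\begin{gathered}\nabla_Tx=\sum z_i\,\pi\omega_i,\qquad (1\otimes_\nabla T^2)(x\otimes y)=xT^2y+\sum z_i(\pi_{T^2}\omega_i)y,\\ \pi(\nabla^2)x=\sum\big((\nabla_Tz_i)\,\pi\omega_i+z_i\,\pi\delta\omega_i\big).\end{gathered}$$

In [MRS], $X$ has a grading $\gamma$ that commutes with the connections. Multiplication by $\gamma$ turns their graded Leibniz rule into the one above. Their lifted operator is then $\gamma t$, which has the same square as $t$. We therefore suppress the grading except when $S$ is present.

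### 1.2 Previous results

The main theorem of [MRS] (Theorem 2.21) assumes the following.

- **(M1)** The $C^2$-condition holds.
- **(M2)** A dense $\mathcal B_2$-submodule $\mathcal X$ with $\mathcal B_2$-valued inner product is given, together with a Hermitian connection.
- **(M3)** An odd self-adjoint regular operator $S$ on $X$ *vertically anticommutes* with $\gamma\bar t$. In particular, $\bar t$ is self-adjoint and regular, and the anticommutator is $S$-bounded.
- **(M4)** $\nabla_T$ has a universal lift with values in $\mathcal X^S_{\nabla_T}\otimes^h_{\mathcal B_1}\Omega$. Here $\mathcal X^S_{\nabla_T}$ is the completion of $\mathcal X$ in the norm $\max(\|(S+i)^{-1}x\|,\|(S+i)^{-1}\nabla_Tx\|)$.

The conclusion is that, on $\mathcal X\otimes^{\rm alg}_{\mathcal B_2}\operatorname{Dom}T^2$,
$$t^2-1\otimes_\nabla T^2=\pi(\nabla^2).\tag{3}$$
Both sides take values in $X^S\otimes_BY$, where $X^S$ is the completion of $X$ for $\|(S+i)^{-1}x\|$. Moreover, two lifts of $\nabla_T$ have the same curvature modulo $X^S\otimes^h_B\overline J$. Whether (M3) can be arranged on a general module, with $S$ built from the inverse of a positive compact operator, is left open in [MRS, Remark 4.5].

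The best general existence result that I know for a fixed $T$ is Kaad's differentiable absorption theorem [K]. It produces a Hermitian connection, provided $X$ has generators with differentiable inner products. It does not treat curvature. The lifting construction in [MR1] chooses $T$ and $\mathcal B$ along with the connection. The sum theorem of [LM] requires both operators to be self-adjoint. The later curvature theory in [MR2] concerns finitely generated projective modules.

## 2. New results

A *smooth structure* on $X$ over $\mathcal A$ is a dense $\mathcal A$-submodule $\mathcal X$ with $\mathcal X^*\mathcal X\subset\mathcal A$ that has a *locally finite frame*. This is a countable family $(x_i)$ in $\mathcal X$ such that, for each $x\in\mathcal X$, only finitely many $x_i^*x$ are nonzero and $x=\sum x_ix_i^*x$. The matrix $p=(x_i^*x_j)$ is then a row- and column-finite projection over $\mathcal A$. Hence $\mathcal X\cong p\mathcal A^{(\mathbb N)}$ is algebraically projective.

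**Theorem 1 (smoothing).** *Every countably generated Hilbert $B$-module $X$ has a smooth structure over $\mathcal A$. If $\mathcal X,\mathcal X'$ are two such structures and $\varepsilon>0$, there is a unitary $V\in1+\mathbb K(X)$ with $\|V-1\|<\varepsilon$ and $V\mathcal X=\mathcal X'$.*

In particular, Kaad's hypothesis on generators always holds for $\mathcal B_1$. Call a universal connection *finite* if it takes values in $\mathcal X\otimes^{\rm alg}_{\mathcal A}\Omega$.

**Theorem 2 (curvature on every module).** *Let $X$ be any countably generated Hilbert $B$-module and let $\mathcal X$ be a smooth structure on it.*

1. *Each locally finite frame gives a finite Hermitian connection $\nabla x=\sum x_i\otimes\delta(x_i^*x)$. The curvature of this Grassmann connection is $p\,dp\,dp\,p$.*
2. *Let $\nabla$ be any finite connection with $\nabla_T$ Hermitian. Then $\pi(\nabla^2)$ is an $\mathcal A$-linear map $\mathcal X\to\mathcal X\Omega^2_T$. If $k=2$, then $t$ maps $\mathcal X\operatorname{Dom}T^2$ into $\mathcal D$, and (3) holds there with values in $E$ itself. If $k=1$, then (3) holds in the form sense (4) below, with $F(w,x)=w^*\pi(\nabla^2)x$.*
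3. *Every represented connection $\mathcal X\to\mathcal X\pi(\Omega)$ has a finite lift. The curvatures of its finite lifts form exactly one coset of $\operatorname{Hom}_{\mathcal A}(\mathcal X,\mathcal XJ)$.*

The identity extends to modules $\mathcal X$ without a frame. Fix a Hermitian $\nabla_T$ as in §1.1 and a closed $*$-algebra $\mathcal L$ with $\mathcal B_1\subset\mathcal L\subset\mathrm{Lip}$. Define $\Omega_{\mathcal L}$ and $J_{\mathcal L}$ by using $\mathcal L$ as the left tensor factor.

A *test vector* is an element $w\in X$ such that $w^*\mathcal X\subset\mathcal L$ and (2) holds for all $x\in\mathcal X$, for some operator $\nabla_Tw\in\mathbb B(Y,E)$. Let $\mathcal W$ be a dense set of test vectors, for example $\mathcal X$. A *weak lift* is a map $\omega:\mathcal W\times\mathcal X\to\Omega_{\mathcal L}$, linear in $x$, such that
$$\omega(w,xb)=\omega(w,x)b+w^*x\,\delta b,\qquad \pi\omega(w,x)=w^*\nabla_Tx.$$
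The basic example is $\omega(w,x)=\langle w,\nabla x\rangle$ for a universal connection whose coefficients lie in $\Omega$. For $\omega(w,x)=\sum a_i\otimes b_i$ and $y,y'\in\operatorname{Dom}T$, put
$$Q(w,y';x,y)=\langle Tx^*wy',Ty\rangle+\sum\langle Ta_i^*y',Tb_iy\rangle.$$
If $k=2$ and $y\in\operatorname{Dom}T^2$, this equals $\langle y',w^*xT^2y+\pi_{T^2}(\omega(w,x))y\rangle$. So $Q$ is the sesquilinear form of $1\otimes_\nabla T^2$.

**Theorem 3 (no vertical operator, no $C^2$-condition).** *For any weak lift, put $F(w,x)=\pi\delta\omega(w,x)+(\nabla_Tw)^*\nabla_Tx\in\mathbb B(Y)$. Then, for $y,y'\in\operatorname{Dom}T$,*
$$\langle t^*(wy'),t(xy)\rangle-Q(w,y';x,y)=\langle y',F(w,x)y\rangle.\tag{4}$$
*The map $F$ is $\mathcal A$-linear in $x$. If $\mathcal L=\mathcal B_1$ and $w\in\mathcal X$, then $F(w,x)\in\Omega^2_T$. Changing the weak lift changes $F(w,x)$ by an element of $J_{\mathcal L}$.*

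Section 4.1 deduces the identity of [MRS] from Theorem 3 and compares the two junk statements.

For the last result, let $\hat X=X\oplus X$ be graded by $\operatorname{diag}(1,-1)$, and write $\hat t$ for the graded lifted operator on $\hat X\otimes_BY$.

**Theorem 4 (sharp bound for vertical operators).** *Let $\varphi:[0,\infty)\to[1,\infty)$ be continuous.*

1. *Suppose $\int_0^\infty ds/\varphi(s)<\infty$. For every $(\mathcal B,Y,T)$ and every smooth structure $\mathcal X\subset X$, there are a Grassmann connection and a positive self-adjoint regular operator $N$ on $X$, with compact inverse and $N\mathcal X=\mathcal X$, such that $S=\left(\begin{smallmatrix}0&N\\N&0\end{smallmatrix}\right)$ and $\hat t=\operatorname{diag}(t,-t)$ satisfy*
$$\|(S\hat t+\hat tS)\xi\|\le2\|\varphi(|S|)\xi\|\qquad(\xi\in\mathcal D\oplus\mathcal D).\tag{5}$$
*Moreover, $S+\hat t$ is essentially self-adjoint and regular.*
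2. *Take the Dirac operator on the circle $\mathbb R/2\mathbb Z$ and $X=C_0(0,1)$. No Hermitian connection on any dense submodule of $X$ or $\hat X$ has an essentially self-adjoint lifted operator. If $\int_0^\infty ds/\varphi(s)=\infty$, then no Hermitian connection and odd self-adjoint regular $S$ with compact resolvent on $\hat X$ satisfy (5), even with $2$ replaced by another constant.*

So Theorem 2 covers modules on which (M3) is impossible, and the question in [MRS, Remark 4.5] has a negative answer. A bound by $|S|$, or even by $|S|\log|S|$, cannot always be achieved. A bound by $|S|(\log|S|)^{1+\varepsilon}$ always can.

## 3. Proof of Theorem 1

We use only that $\mathcal A$ is a unital Fréchet $*$-algebra, continuously and densely included in $B$, with the following property. It is in the spirit of the differential seminorms of [BC].

> **(T)** Fix a finite set of $C^*$-contractions in $M_n(\mathcal A)$ and a continuous seminorm. Then the seminorm of any product of $r$ elements of the set is bounded by a polynomial in $r$.

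For such a product $a$, the Leibniz rule gives $\|da\|=O(r)$. The identity
$$q(ab)=a\,q(b)+q(a)\big(b+db\,(T+i)^{-1}\big)$$
then gives $\|q(a)\|+\|q(a^*)\|=O(r^2)$. Thus $\mathcal B_1$ and $\mathcal B_2$ satisfy (T). So does $C^\infty(M)$ for a closed manifold $M$, and Theorem 1 holds for it too.

Property (T) gives smooth functional calculus. For $a=a^*\in M_n(\mathcal A)$, it makes the series for $e^{isa}$ converge in $M_n(\mathcal A)$. Applied to $e^{\pm ia}$, it shows that $e^{isa}$ grows polynomially in $s$. Fourier inversion then gives $f(a)\in M_n(\mathcal A)$ for every $f$ smooth near the spectrum of $a$.

We regard a tuple $\xi\in X^n$ as an operator $B^n\to X$, and call it *smooth* if $\xi^*\xi\in M_n(\mathcal A)$. Then $\xi c$ is smooth for every matrix $c$ over $\mathcal A$. Concatenation is written $(u,\xi)$. Write
$$u\prec\xi\quad\text{if}\quad\|\xi\|\le1\ \text{ and }\ \xi\xi^*u=u.$$

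Fix real smooth functions $g_1,g_2$ such that $f_j(s)=sg_j(s)^2$ maps $[0,1]$ into $[0,1]$, with
$$g_1=0\text{ on }[0,\tfrac14],\qquad f_1=1\text{ on }[\tfrac12,1],\qquad f_2=1\text{ on }[\tfrac14,1].$$
For $\|\xi\|\le1$ put $\xi^{(j)}=\xi g_j(\xi^*\xi)$. Since $\xi^{(j)}\xi^{(j)*}=f_j(\xi\xi^*)$,
$$u\prec\xi\ \Longrightarrow\ u\prec\xi^{(1)}\ \text{ and }\ (u,\xi^{(1)})\prec\xi^{(2)}.\tag{6}$$

The first lemma adapts a standard argument from Cuntz comparison.

**Lemma 5.** *Smooth tuples are dense in $X^n$.*

*Proof.* Let $a=\xi^*\xi$, and choose a positive $b\in M_n(\mathcal A)$ with $\|a-b\|\le\varepsilon$. Let $h=\chi(b)$, where $\chi:\mathbb R\to[0,1]$ is smooth, vanishes below $2\varepsilon$ and equals $1$ above $3\varepsilon$. Put $m=hb^{1/2}\in M_n(\mathcal A)$ and $A=hah$. Then
$$\|A-m^2\|\le\varepsilon,\qquad A\ge m^2-\varepsilon h^2\ge\tfrac12m^2.$$
The second inequality implies $A(A+\lambda)^{-1}m\to m$ as $\lambda\downarrow0$. So $m$ lies in $\overline{A^{1/2}M_n(B)}$.

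The map $A^{1/2}z\mapsto\xi hz$ preserves $M_n(B)$-valued inner products, so it extends to an isometry from this closure into $X^n$. Let $\xi'$ be the image of $m$. Then $\xi'^*\xi'=m^2$, so $\xi'$ is smooth. Finally,
$$\|\xi'-\xi h\|=\|m-A^{1/2}\|\le\sqrt\varepsilon,\qquad\|\xi-\xi h\|^2\le4\varepsilon.\qquad\square$$

The next lemma is a triangular factorisation in which a positive contraction replaces the usual projection.

**Lemma 6.** *Let $\psi,P\in M_n(\mathcal A)$ be self-adjoint, with $0\le\psi\le1$ and $P$ invertible. Suppose $c=P^{-1}-1$ has norm at most $1/8$. Then there is $z=z^*\in M_n(\mathcal A)$ with $\|z\|\le\|c\|$ such that $W=1+\psi z+z(1-\psi)$ satisfies $W^*PW=1$.*

*Proof.* Put $\Lambda(z)=\psi z+z(1-\psi)$. For self-adjoint $z$ we have $\Lambda(z)+\Lambda(z)^*=2z$. So $WW^*=P^{-1}$ is equivalent to
$$2z+\Lambda(z)\Lambda(z)^*=c.$$
Define self-adjoint elements by
$$z_1=c/2,\qquad z_r=-\tfrac12\sum_{i+j=r}\Lambda(z_i)\Lambda(z_j)^*.$$
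Each $z_r$ is a linear combination of words of length $3r-2$ in $c,\psi,1-\psi$ that contain exactly $r$ letters $c$. The absolute values of the coefficients sum to at most $\alpha_r$, where $\alpha_1=1/2$ and $\alpha_r=2\sum_{i+j=r}\alpha_i\alpha_j$. Thus $2\alpha_r$ is the $(r-1)$st Catalan number, and $\alpha_r\le4^{r-1}/2$.

Apply (T) to $\{8c,\psi,1-\psi\}$. Each seminorm of $z_r$ is at most $2^{-r}$ times a polynomial in $r$. Hence $z=\sum z_r$ converges absolutely in $M_n(\mathcal A)$ and solves the equation. Also $\|z\|\le\sum\alpha_r\|c\|^r\le\|c\|$. So $\|W-1\|\le1/4$, and $W$ is invertible. Now $WW^*=P^{-1}$ gives $W^*PW=1$. $\square$

**Lemma 7.** *Let $u\prec\xi$ and $\varepsilon>0$. Suppose that $u'\prec\xi'$, that $\xi'^*u'=\xi^*u$, and that $\xi'$ is sufficiently close to $\xi$. Then there is a unitary $U\in1+\mathbb K(X)$ with $\|U-1\|<\varepsilon$ and $Uu=u'$. If $\xi,\xi'$ have entries in a smooth structure $\mathcal X'$, then $U\mathcal X'=\mathcal X'$.*

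*Proof.* Put $e=\xi\xi^*$, $e'=\xi'\xi'^*$ and
$$Z=\xi'\xi^*+(1-e')(1-e).$$
Then $Zu=u'$ and $Z^*u'=u$. As $\xi'\to\xi$, we have $Z\to e+(1-e)^2\ge3/4$. So $U=Z(Z^*Z)^{-1/2}$ is a unitary tending to $1$. Since $Z^*Zu=u$, we get $Uu=u'$.

For the last claim, choose a finite part $\zeta$ of a frame of $\mathcal X'$ with $(\xi,\xi')\prec\zeta$. The operator $a=Z^*Z-1$ satisfies $\zeta\zeta^*a=a=a\zeta\zeta^*$. Polynomial approximation gives $f(a)=\zeta f(\zeta^*a\zeta)\zeta^*$ for continuous $f$ with $f(0)=0$. The matrix $\zeta^*a\zeta$ has entries in $\mathcal A$, so $(Z^*Z)^{-1/2}$ preserves $\mathcal X'$ by smooth functional calculus. Hence $U$ and $U^*$ preserve $\mathcal X'$. $\square$

**Lemma 8.** *Let $(u,\xi)$ be smooth, $u\prec\xi$ and $\varepsilon>0$. For every smooth $\tilde\xi$ sufficiently close to $\xi$, there are a unitary $U\in1+\mathbb K(X)$ with $\|U-1\|<\varepsilon$ and a matrix $c'$ over $\mathcal A$ such that $Uu=\tilde\xi c'$.*

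*Proof.* Put
$$\zeta=\xi^{(2)},\quad\tilde\zeta=\tilde\xi g_2(\xi^*\xi),\quad G=\zeta^*\zeta=f_2(\xi^*\xi),\quad\psi=f_1(\xi^*\xi),\quad c=\zeta^*u.$$
Then $(1-G)\psi=0$. Also $\xi^*\xi c=c$, so $\psi c=c$.

The matrix $P=1-G+\tilde\zeta^*\tilde\zeta$ has entries in $\mathcal A$ and tends to $1$ as $\tilde\xi\to\xi$. Take $z,W$ from Lemma 6. Then $Wc=\psi(c+zc)$, so $(1-G)Wc=0$. For $\zeta'=\tilde\zeta W$ this gives
$$\zeta'^*\zeta'=1-W^*(1-G)W\le1,\qquad\zeta'^*\zeta'c=c.$$
Thus $u'=\zeta'c$ satisfies $u'\prec\zeta'$ and $\zeta'^*u'=\zeta^*u$. Since $u\prec\zeta$ and $\zeta'\to\zeta$, Lemma 7 applies. Take $c'=g_2(\xi^*\xi)Wc$. $\square$

### Existence

Let $(u,\xi)$ be smooth with $u\prec\xi$, and let $x\in X$ and $\varepsilon>0$. We claim that there are tuples $\eta,\zeta$ such that
$$(u,\eta,\zeta)\text{ is smooth},\quad u\prec\eta,\quad(u,\eta)\prec\zeta,\quad\|x-\eta\eta^*x\|<3\varepsilon.\tag{7}$$

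By Lemma 5, approximate $(\xi^{(2)},x)$ by a smooth tuple $(\tilde\xi,\tilde x)$. Apply Lemma 8 to $(u,\xi^{(1)})\prec\xi^{(2)}$, and put $x'=U^*\tilde x$. Then
$$(u,\xi^{(1)},x')=U^*(\tilde\xi c',\tilde x)$$
is smooth, and we can arrange $\|x'-x\|<\varepsilon$. Put
$$e=\xi^{(1)}\xi^{(1)*},\qquad v=(1-e)x',\qquad\nu=v(v^*v+\varepsilon^2)^{-1/2},$$
$$\rho=\big(\xi^{(1)}(2-\xi^{(1)*}\xi^{(1)})^{1/2},\ (1-e)\nu\big).$$
Then $(u,\rho)$ is smooth and
$$1-\rho\rho^*=(1-e)(1-\nu\nu^*)(1-e)\ge0.$$
Hence $u\prec\rho$, and
$$x'^*(1-\rho\rho^*)x'=\varepsilon^2v^*v(v^*v+\varepsilon^2)^{-1}\le\varepsilon^2.$$
Take $\eta=\rho^{(1)}$ and $\zeta=\rho^{(2)}$. Since $(1-f_1(s))^2\le2(1-s)$ on $[0,1]$, we have $\|x'-\eta\eta^*x'\|\le\sqrt2\,\varepsilon$. Together with (6), this proves (7).

Start from $u=\xi=0$ and iterate, replacing $u$ by $(u,\eta)$ and $\xi$ by $\zeta$. Let $\varepsilon\to0$, and let $x$ run through countably many generators of $X$, each repeated infinitely often. We obtain tuples $\eta_1,\eta_2,\dots$ whose entries generate $X$ and have all mutual inner products in $\mathcal A$. They satisfy $\eta_j\prec\eta_n$ for $j<n$.

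Let $\mathcal X$ be the $\mathcal A$-span of their entries. Put $e_n=\eta_n\eta_n^*$ and $e_0=0$. Then $e_ne_{n-1}=e_{n-1}$, and each $x\in\mathcal X$ satisfies $e_nx=x$ for large $n$. The tuples
$$\theta_n=(1-e_{n-1})\eta_n(2-\eta_n^*\eta_n)^{1/2}$$
have entries in $\mathcal X$ and satisfy
$$\theta_n\theta_n^*=(1-e_{n-1})^2-(1-e_n)^2.$$
For $x\in\mathcal X$ we have $\theta_n^*x=0$ for large $n$, and $\sum\theta_n\theta_n^*x=x$ by telescoping. So the entries of the $\theta_n$ form a locally finite frame.

### Uniqueness

*Claim.* Let $u\prec\xi$ be tuples in $\mathcal X\cap\mathcal X'$, and let $v$ be a tuple in $\mathcal X$. Then there are unitaries $U\in1+\mathbb K(X)$, arbitrarily close to $1$, such that $Uu=u$ and $Uv$ lies in $\mathcal X'$.

Choose $\zeta$ in $\mathcal X$ with $(u,\xi,v)\prec\zeta$, and approximate $\zeta$ by a tuple in $\mathcal X'$. Lemma 8 gives $U_1$ close to $1$ with $U_1(u,\xi,v)$ in $\mathcal X'$. Lemma 7, applied with $u'=U_1u$ and $\xi'=U_1\xi$, gives $U_2$ close to $1$ with $U_2\mathcal X'=\mathcal X'$ and $U_2u=U_1u$. Then $U=U_2^*U_1$ proves the claim.

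Now argue back and forth, starting from $V_0=1$ and $u_0=\xi_0=0$. At stage $n$ we have a unitary $V_n$ and tuples $u_n\prec\xi_n$ in $\mathcal X\cap V_n^*\mathcal X'$.

At even stages, append the next frame vector of $\mathcal X$ to $u_n$ to get $u_{n+1}$, and choose $\xi_{n+1}$ in $\mathcal X$ with $u_{n+1}\prec\xi_{n+1}$. Apply the claim to $\mathcal X$ and $V_n^*\mathcal X'$, with $u=u_n$ and $v=(u_{n+1},\xi_{n+1})$. Put $V_{n+1}=V_nU$. At odd stages, do the same for $V_n^*$ with the two structures interchanged, appending the next frame vector of $\mathcal X'$ to $V_nu_n$.

At every stage $V_{n+1}u_n=V_nu_n$, and we may require $\|V_{n+1}-V_n\|<2^{-n-1}\varepsilon$. The limit $V$ maps the frame of $\mathcal X$ into $\mathcal X'$, and $V^*$ maps the frame of $\mathcal X'$ into $\mathcal X$. So $V\mathcal X=\mathcal X'$. $\blacksquare$

## 4. Proof of Theorem 3

By (2), for a test vector $w$,
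$$\langle wy',t(xy)\rangle=\langle wTy'+(\nabla_Tw)y',xy\rangle.$$
Hence $wy'\in\operatorname{Dom}t^*$ and $t^*(wy')=wTy'+(\nabla_Tw)y'$.

Write $g=w^*x$, $\omega=\omega(w,x)=\sum a_i\otimes b_i$ and $A=\pi\omega=w^*\nabla_Tx$. By (2), $(\nabla_Tw)^*x=A-dg$. Therefore
$$\begin{aligned}\langle t^*(wy'),t(xy)\rangle={}&\langle Ty',gTy\rangle+\langle Ty',Ay\rangle+\langle y',(A-dg)Ty\rangle\\&+\langle y',(\nabla_Tw)^*(\nabla_Tx)y\rangle.\end{aligned}$$
To expand $Q$, use $Ta^*y'=a^*Ty'-(da)^*y'$ and $Tby=bTy+(db)y$. The four resulting sums $\sum a_ib_i$, $\sum a_i\,db_i$, $\sum(da_i)b_i$ and $\sum da_i\,db_i$ are Haagerup-continuous, so $Q$ is well defined. They equal $0$, $A$, $-A$ and $\pi\delta\omega$ respectively. Thus
$$Q=\langle Ty',gTy\rangle+\langle Ty',Ay\rangle+\langle y',(A-dg)Ty\rangle-\langle y',(\pi\delta\omega)y\rangle.$$
Subtracting gives (4). This cancellation is the form version of [MRS, Proposition 1.10].

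By (1) and (2),
$$F(w,xb)-F(w,x)b=\big(-A+dg+(\nabla_Tw)^*x\big)\,db=0.$$
If $\mathcal L=\mathcal B_1$ and $w\in\mathcal X$, both terms of $F$ lie in $\Omega_T^2$. If $\omega'$ is another weak lift, then $\omega-\omega'$ takes values in $\ker\pi$. So $F-F'=\pi\delta(\omega-\omega')$ takes values in $J_{\mathcal L}$. $\blacksquare$

### 4.1 Comparison with the theorem of [MRS]

For a finite sum $\sum z_i\otimes\omega_i\in\mathcal X\otimes\Omega$ and a test vector $w$, equations (1) and (2) give
$$\pi\delta\Big(\sum w^*z_i\,\omega_i\Big)+(\nabla_Tw)^*\sum z_i\,\pi\omega_i=w^*\sum\big((\nabla_Tz_i)\pi\omega_i+z_i\,\pi\delta\omega_i\big).\tag{8}$$
Applied to $\nabla x$, this says $F(w,x)=w^*\pi(\nabla^2)x$.

Assume (M1)–(M4), and put $K=(S+i)^{-1}$. By (M3), $K^*$ preserves $\operatorname{Dom}\bar t$, and $[\bar t,K^*]=K^*M$, where $M=-[\bar t,S]K^*$ extends to an element of $\mathbb B(E)$. For $x'\in\mathcal X$ put $w=K^*x'$ and $V=Mx'+\nabla_Tx'$. Then $\bar t(wy')=wTy'+K^*Vy'$. By symmetry of $\bar t$, equation (2) holds for $w$ with $\nabla_Tw=K^*V$. Explicitly, for $z\in\mathcal X$,
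$$w^*z=x'^*Kz,\qquad d(w^*z)=x'^*K\nabla_Tz-V^*Kz.$$

Let $\mathcal L\subset\mathrm{Lip}$ be the closed $*$-algebra generated by $\mathcal B_1$ and $\mathcal X^*K\mathcal X$. The last formulas show that $z\mapsto w^*z$ extends to a completely bounded map $\mathcal X^S_{\nabla_T}\to\mathcal L$. So (M4) gives a weak lift with $\mathcal W=K^*\mathcal X$, and (8) extends by continuity.

Both $wy'$ and $t^*(wy')$ lie in $K^*E$, so they pair continuously with $X^S\otimes_BY$. The vectors $wy'$ separate the points of that module. Hence (4) implies (3).

For two lifts with curvatures $R,R'$, we get $x'^*K(R-R')x\in J_{\mathcal L}$ for all $x'\in\mathcal X$. Also $K(R-R')x\in\overline{X\Omega_T^2}$. Applying an approximate unit of $\mathbb K(X)$ chosen from $\mathcal X\mathcal X^*$ gives $(R-R')x\in X^S\otimes^h_B\overline{J_{\mathcal L}}$. This is the junk statement of [MRS] whenever $\mathcal X^*K\mathcal X\subset\mathcal B_1$. For other $S$, our argument gives that statement only with junk formed over $\mathcal L$.

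If (M4) holds with $S=0$, the same argument works with $\mathcal W=\mathcal X$ and $\mathcal L=\mathcal B_1$, and (M3) is not needed. It gives $t^*t-1\otimes_\nabla T^2=\pi(\nabla^2)$ in $E$, with $t$ merely symmetric.

## 5. Proof of Theorem 2

**Part 1.** All sums are finite. The Leibniz rule follows from $x=\sum x_ix_i^*x$. The Hermitian identity follows by applying $\delta$ to $w^*x=\sum(w^*x_i)(x_i^*x)$. Let $a=(x_i^*x)_i$, so that $a=pa$. The coordinate column of $\pi(\nabla^2)x$ is
$$p\,dp\,da=p\,dp\,d(pa)=p\,dp\,dp\,a,$$
because $p\,(dp)\,p=0$.

**Part 2.** The defining formula shows that $\pi(\nabla^2)x\in\mathcal X\Omega_T^2$. The coefficients $\langle w,\nabla x\rangle$ form a weak lift with $\mathcal W=\mathcal X$ and $\mathcal L=\mathcal B_1$. By (8), $F(w,x)=w^*\pi(\nabla^2)x$. Theorem 3 now gives $\mathcal A$-linearity and the form identity.

Let $k=2$ and $y\in\operatorname{Dom}T^2$. Since $\pi(\Omega)$ preserves $\operatorname{Dom}T$,
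$$t(xy)=xTy+\sum z_i(\pi\omega_i)y\in\mathcal D.$$
So (4) says that the two sides of (3), applied to $x\otimes y$, have the same inner product with every vector of $\mathcal D$. Hence they are equal in $E$. They are well defined on the subspace $\mathcal X\operatorname{Dom}T^2\subset E$, because the map $\mathcal X\otimes_{\mathcal A}^{\rm alg}\operatorname{Dom}T^2\to E$ is injective: on its range, $\xi\mapsto\sum x_i\otimes x_i^*\xi$ is an inverse.

**Part 3.** As in the algebraic theory of connections [CQ], we use projectivity of $\mathcal X$. A represented connection differs from the Grassmann one by an $\mathcal A$-linear map $\mathcal X\to\mathcal X\pi(\Omega)$. This map lifts along the surjection $\mathcal X\otimes^{\rm alg}_{\mathcal A}\Omega\to\mathcal X\pi(\Omega)$, which gives a finite lift.

Two finite lifts differ by an $\mathcal A$-linear map $\alpha$. We have $\alpha x=\sum x_i\otimes\langle x_i,\alpha x\rangle$, a finite sum with every $\langle x_i,\alpha x\rangle\in\ker\pi$. So the curvatures differ by
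$$x\longmapsto\sum x_i\,\pi\delta\langle x_i,\alpha x\rangle\in\mathcal XJ,$$
which is $\mathcal A$-linear by (1).

Conversely, (1) shows that $z\otimes\omega\mapsto z\,\pi\delta\omega$ is a well-defined $\mathcal A$-linear surjection $\mathcal X\otimes^{\rm alg}_{\mathcal A}\ker\pi\to\mathcal XJ$. Any $\beta\in\operatorname{Hom}_{\mathcal A}(\mathcal X,\mathcal XJ)$ lifts along it to some $\alpha$. Then $\nabla+\alpha$ has the same represented connection as $\nabla$, and its curvature is $\pi(\nabla^2)+\beta$. $\blacksquare$

## 6. Proof of Theorem 4

### Part 1

Choose a smooth positive function $\varphi_0\le\min(\varphi,s^2/8)$ on $[1,\infty)$ with $\ell=\int_1^\infty ds/\varphi_0(s)<\infty$. Let $f:(0,\ell)\to(1,\infty)$ be the inverse of $s\mapsto\int_s^\infty 1/\varphi_0$. Then
$$f'=-\varphi_0\circ f,\qquad\lambda f(\lambda)\ge8.\tag{9}$$

**Step 1: the operator $N$.** Fix a locally finite frame $(x_i)$. Its Grassmann connection $\nabla^0$ has lifted operator $t_0=\sum x_iTx_i^*$ on $\mathcal D$. Choose increasing finite subtuples $\eta_n$ that exhaust the frame and satisfy $\eta_n\prec\eta_{n+1}$. Put $e_n=\eta_n\eta_n^*$. Each $[t_0,e_n]$ is bounded, because
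$$[t_0,xw^*]=(\nabla^0_Tx)w^*-x(\nabla^0_Tw)^*\qquad(x,w\in\mathcal X).$$
Choose $c_n>0$ with $\sum c_n<\ell$ and $\sum c_n\|[t_0,e_n]\|\le1$. Put $h=\sum c_ne_n$ and $\tau_n=\sum_{m>n}c_m$.

The $e_n$ commute, and every nonzero point of their joint spectrum has the form $(0,\dots,0,s,1,1,\dots)$. Evaluating at these points shows that, for smooth $g$,
$$g(h)=g(0)+\sum_{m\ge1}\big(g(\tau_m+c_me_m)-g(\tau_m)\big).$$
If $x\in\mathcal X$ and $e_nx=x$, it follows that
$$g(h)x=g(\tau_{n-1})x+\sum_{m<n}\big(g(\tau_m+c_me_m)-g(\tau_m)\big)x.$$
By smooth functional calculus, each bracket has the form $\eta_ma\eta_m^*$ with $a$ a matrix over $\mathcal A$. So $g(h)x$ lies in $\mathcal X$, and it depends only on the restriction of $g$ to $[\tau_{n-1},\tau_0]\subset(0,\ell)$.

Thus $f(h)$ is a bijection of $\mathcal X$. Its closure $N$ is the inverse of the positive compact operator $(1/f)(h)$, which has dense range. So $N$ is positive, self-adjoint and regular.

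**Step 2: local commutator bounds.** We have $\|[t_0,h]\|\le1$, so Duhamel's formula gives $\|[\bar t_0,e^{ish}]\|\le|s|$. Fourier inversion and the Cauchy–Schwarz inequality give the standard estimate
$$\|[t_0,g(h)]\|\le C_0(\|g'\|_{L^2}+\|g''\|_{L^2})\qquad(g\in C_c^\infty(\mathbb R)).$$

Fix $\lambda\in(0,\ell)$ and write $f(s)=f(\lambda)+f'(\lambda)(s-\lambda)+r(s)$. Define $f_\lambda$ by multiplying $r$ by a cutoff at scale $\varepsilon$ that equals $1$ near $\lambda$. The cut-off remainder has uniformly bounded first and second derivatives, and its support has length $O(\varepsilon)$. Hence
$$\|[t_0,f_\lambda(h)]\|\le|f'(\lambda)|+O(\sqrt\varepsilon).$$
For small $\varepsilon$ there is therefore an open interval around $\lambda$ on which $f_\lambda=f$ and $\|[t_0,f_\lambda(h)]\|\le2|f'|$.

Choose real $\chi_j\in C_c^\infty(0,\ell)$ with locally finite supports, subordinate to these intervals, such that $\sum\chi_j^2=1$. Let $f_j$ be the corresponding functions, and put $M_j=[t_0,f_j(h)]$. By (9),
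$$\|M_j\|\le2\,\varphi_0\circ f\quad\text{on }\operatorname{supp}\chi_j.\tag{10}$$

**Step 3: the connection.** Write $\chi_j$ also for $\chi_j(h)$. By Step 1, $(\chi_jx_i)_{i,j}$ is a locally finite frame of $\mathcal X$. Its lifted operator is $t=\sum\chi_jt_0\chi_j$. Since $N\chi_j=f_j(h)\chi_j$,
$$[t,N]=\sum\chi_jM_j\chi_j\quad\text{on }\mathcal D.$$
The row $(\chi_j)$ is a contraction. So (10) gives, for $\xi\in\mathcal D$,
$$\langle[t,N]\xi,[t,N]\xi\rangle\le\sum\|M_j\|^2\langle\chi_j\xi,\chi_j\xi\rangle\le4\langle\varphi_0(N)\xi,\varphi_0(N)\xi\rangle.$$
The operator $S\hat t+\hat tS$ is off-diagonal with entries $\pm[t,N]$. This proves (5).

In the same way, for $\xi\in\mathcal D\oplus\mathcal D$,
$$\langle\xi,(S\hat t+\hat tS)\xi\rangle\ge-\sum\|M_j\|\langle\chi_j\xi,\chi_j\xi\rangle\ge-\tfrac14\langle N\xi,N\xi\rangle.$$
Thus $D=S+\hat t$ satisfies
$$\langle D\xi,D\xi\rangle\ge\tfrac34\langle N\xi,N\xi\rangle.\tag{11}$$

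**Step 4: self-adjointness.** First let $Y$ be a Hilbert space, and let $\xi\in\operatorname{Dom}D^*$. For homogeneous $x\in\mathcal X\oplus\mathcal X$, the vector $D(xy)$ equals $\pm xTy$ plus a bounded operator applied to $y$. So $x^*\xi\in\operatorname{Dom}T^*=\operatorname{Dom}T$. It follows that $e_n\xi\in\mathcal D\oplus\mathcal D$ and
$$De_n\xi=e_nD^*\xi+[D,e_n]\xi.$$
Since $e_n$ commutes with $N$ and with every $\chi_j$, we have $\|[D,e_n]\|\le\|[t_0,e_n]\|$. Summing with weights $c_n$ gives $h\xi\in\operatorname{Dom}\bar D$ and $\|\bar Dh\xi-hD^*\xi\|\le\|\xi\|$.

If $D^*\xi=\pm i\xi$, then (11) and (9) give
$$\|\xi\|\ge\|(\bar D\mp i)h\xi\|\ge\|\bar Dh\xi\|\ge\tfrac{\sqrt3}{2}\|Nh\xi\|\ge4\sqrt3\,\|\xi\|.$$
So $\xi=0$, and $\bar D$ is self-adjoint.

For general $Y$ we use the local–global principle [P, KL]: a closed, densely defined symmetric operator on a Hilbert $C$-module is self-adjoint and regular if its localisation at every state of $C$ is self-adjoint. Let $H$ be the GNS space of a state. The identities and inequalities above pass to $(Y\otimes_CH,T\otimes1)$, and the argument did not use faithfulness of the action of $B$. Since $\operatorname{Dom}T\otimes^{\rm alg}H$ is a core for $T\otimes1$, the resulting self-adjoint operator is the localisation of $\bar D$. This proves part 1.

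For $k=2$, the operator $D$ maps $(\mathcal X\oplus\mathcal X)\operatorname{Dom}T^2$ into $\mathcal D\oplus\mathcal D$. So Theorem 2 also gives, on this domain, the formula of [MRS, §2.3] for the curvature of a correspondence:
$$D^2-S^2-1\otimes_\nabla T^2=\pi(\nabla^2)+S\hat t+\hat tS.$$

### Part 2

Kaad [K] observed that the lifted operator of his Grassmann connection on a half-line is not essentially self-adjoint. We use the same boundary effect, but must treat all connections.

Let $\mathcal B=C^\infty(\mathbb R/2\mathbb Z)$, $Y=L^2(\mathbb R/2\mathbb Z,\mathbb C^2)$ and $T=-i\sigma\,d/ds$, where $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The $C^2$-condition holds, and $\mathcal B_1=C^1(\mathbb R/2\mathbb Z)$. A Hermitian connection on a dense submodule $\mathcal X\subset C_0(0,1)$ has the form $\nabla_Tx=-i(\partial x)\sigma$, where $\partial x\in C_0(0,1)$ and
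$$(\bar wx)'=\overline{\partial w}\,x+\bar w\,\partial x.$$

Near any point of $(0,1)$, some $x_0\in\mathcal X$ does not vanish. There the function $v=x_0\exp(-\int\partial x_0/x_0)$ has constant modulus and satisfies $(\bar vx)'=\bar v\,\partial x$ for all $x\in\mathcal X$. Taking $x=x_0$ shows that this equation determines $v$ locally up to a constant factor. So the local solutions patch to a continuous unimodular function $v$ on $(0,1)$.

After multiplying by $\bar v$, we have $\partial x=x'$ and $x,x'\in C_0(0,1)$ for every $x\in\mathcal X$. Thus $t=-i\sigma\,d/ds$, and
$$C_c^\infty((0,1),\mathbb C^2)\subset\mathcal D\subset H^1_0((0,1),\mathbb C^2).$$
The first inclusion follows from a partition of unity and local division by $x_0$. So $\bar t$ is the minimal operator, whose adjoint has domain $H^1$. It is not self-adjoint. A connection on $\hat X$ commutes with the grading, so the same argument applies to each summand.

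An odd self-adjoint regular $S$ with compact resolvent on $\hat X$ is multiplication by $\left(\begin{smallmatrix}0&\bar g\\g&0\end{smallmatrix}\right)$, where $g$ is continuous on $(0,1)$ and $|g|\to\infty$ at both ends. Suppose (5) holds with some constant $C_1$. Then the distribution $g'$ satisfies
$$\|g'\eta\|_{L^2}\le C_1\|\varphi(|g|)\eta\|_{L^2}\qquad(\eta\in C_c^\infty(0,1)).$$
Hence $g$ is locally Lipschitz and $|g'|\le C_1\varphi(|g|)$ almost everywhere. As in Osgood's criterion for ordinary differential equations, the function
$$s\longmapsto\int_0^{|g(s)|}\frac{dr}{\varphi(r)}$$
is then $C_1$-Lipschitz on $(0,1)$, and therefore bounded. Letting $s\to0$ gives $\int_0^\infty dr/\varphi(r)<\infty$. This proves part 2. $\blacksquare$

## References

- **[BC]** B. Blackadar, J. Cuntz, *Differential Banach algebra norms and smooth subalgebras of C\*-algebras*, J. Operator Theory 26 (1991).
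- **[CQ]** J. Cuntz, D. Quillen, *Algebra extensions and nonsingularity*, J. Amer. Math. Soc. 8 (1995).
- **[K]** J. Kaad, *Differentiable absorption of Hilbert C\*-modules, connections, and lifts of unbounded operators*, J. Noncommut. Geom. 11 (2017), 1037–1068; arXiv:1407.1389.
- **[KL]** J. Kaad, M. Lesch, *A local global principle for regular operators in Hilbert C\*-modules*, J. Funct. Anal. 262 (2012); arXiv:1107.2372.
- **[LM]** M. Lesch, B. Mesland, *Sums of regular selfadjoint operators in Hilbert-C\*-modules*, J. Math. Anal. Appl. 472 (2019); arXiv:1803.08295.
- **[MR1]** B. Mesland, A. Rennie, *Nonunital spectral triples and metric completeness in unbounded KK-theory*, J. Funct. Anal. 271 (2016); arXiv:1502.04520.
- **[MR2]** B. Mesland, A. Rennie, *Curvature and Weitzenböck formula for spectral triples*, Math. Nachr. 297 (2024), 4582–4604; arXiv:2404.07957.
- **[MRS]** B. Mesland, A. Rennie, W. D. van Suijlekom, *Curvature of differentiable Hilbert modules and Kasparov modules*, Adv. Math. 402 (2022), 108128; arXiv:1911.05008.
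- **[P]** F. Pierrot, *Opérateurs réguliers dans les C\*-modules et structure des C\*-algèbres de groupes de Lie semisimples complexes simplement connexes*, J. Lie Theory 16 (2006).
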